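\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Irreducibility of $L^p$-boundary representations]{A short proof of the
irreducibility criterion for $L^{p}$-boundary representations of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and Paoli showed that an $L^p$-boundary representation of a hyperbolic group
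is irreducible exactly when its Riesz operator is injective. We deduce this from
H\"older's inequality, the Lebesgue differentiation theorem and the shadow lemma,
with no equidistribution theorem and no bound on averages of operators.
\end{abstract}

\subjclass{Primary 43A15; Secondary 20F67, 22D12}
\keywords{$L^p$-boundary representations, irreducibility, Riesz operators, radial limits}
\maketitle

\section{Introduction}

Let $\Gamma$ be a non-elementary hyperbolic group acting geometrically on a
hyperbolic space $X$ as in Subsection~\ref{setting}, and let $\nu$ be the
Patterson--Sullivan measure on $\partial X$. For real $t$, the formula
\begin{equation}\label{rep}
[\pi_t(\gamma)v](\xi)=\Big(\frac{d\gamma_*\nu}{d\nu}(\xi)\Big)^{\frac12+t}v(\gamma^{-1}\xi)
\end{equation}
defines a representation of $\Gamma$ by bounded operators on every
$L^p=L^p(\partial X,\nu)$. It is isometric when $1/p=1/2+t$, and is then called an
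\emph{$L^p$-boundary representation}. It is \emph{irreducible} if its only closed
invariant subspaces are $0$ and $L^p$. For $t>0$, an integral operator $\cI_t$
intertwines $\pi_t$ with $\pi_{-t}$; see \eqref{defI}.

The unitary representation $\pi_0$ was proved irreducible by Bader and Muchnik
\cite{BM} for compact negatively curved manifolds, and by Garncarek \cite{Ga} for
hyperbolic groups. Boyer and Picaud \cite{BPi} treated $\pi_t$ on $L^2$, and Boyer
and Paoli \cite{BPa} treated the isometric representations on $L^p$. All these
proofs compute weak limits of averages of $\pi_t(\gamma)$ over spheres. This needs
a uniform bound on the norms of the averages, and control of the joint
distribution of $(\gamma,\gamma^{-1})$ in $\partial X\times\partial X$, which comes
from equidistribution or, in \cite{Ga}, from a covering by double shadows. We
prove the main theorem of \cite{BPa} without either ingredient.

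\begin{theo}[Boyer--Paoli]\label{main}
Let $-1/2<t<1/2$ and $1/p=1/2+t$. Then $(\pi_t,L^p)$ is irreducible if and only if
$\cI_{|t|}$ is injective.
\end{theo}

\begin{remark}
As in \cite{BPa}, the domain of $\cI_{|t|}$ is $L^{2/(1+2|t|)}$. The integral
defining $\cI_t$ diverges at $t=0$, and we set $\cI_0=\mathrm{Id}$. Thus the case
$t=0$ asserts that $\pi_0$ is irreducible. Our proof includes this case.
\end{remark}

The argument also applies to lattices, uniform or not.

\begin{theo}\label{lattices}
Let $\Gamma$ be a lattice in a connected simple Lie group $G$ of real rank one with
finite centre, acting on the symmetric space of $G$. Then Theorem~\ref{main} holds
for $\Gamma$. In particular, an $L^p$-boundary representation of $G$ is irreducible
if and only if its restriction to $\Gamma$ is.
\end{theo}

\subsection*{Notation}
We fix $o\in X$, put $|x|=d(o,x)$, and write $(x,y)=\frac12(|x|+|y|-d(x,y))$ for
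the Gromov product. In these expressions $\gamma\in\Gamma$ stands for $\gamma o$.
We use the bilinear pairing $\langle v,w\rangle=\int vw\,d\nu$, and $\one$ is the
constant function. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$, where $C$
depends only on the geometric data and on $t$.

\subsection*{Cyclic vectors}
Theorem~\ref{main} follows at once from the next statement, in which $p$ and $t$
are independent. A vector is \emph{cyclic} if its orbit spans a dense subspace.

\begin{theorem}\label{cyclic}
Let $0\le t<1/2$ and $1<p<\infty$. Every $v\in L^p$ with $\cI_tv\neq0$ is cyclic
for $(\pi_t,L^p)$.
\end{theorem}

The idea is as follows. Suppose that $w$ annihilates the orbit of $v$. Up to a
positive factor, $\langle\pi_t(\gamma)v,w\rangle$ is the integral of
$(v\circ\gamma^{-1})w$ against a probability measure, which concentrates at $\xi$
when $\gamma$ tends radially to $\xi$. H\"older's inequality for this measure
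forces $w(\xi)=0$, provided that the Poisson transform of $v$ is not too small at
$\gamma^{-1}$. The shadows of $\gamma$ and $\gamma^{-1}$ have comparable measures,
so this can be arranged for a set of $\xi$ of positive measure. Ergodicity then
gives $w=0$.

The tools are classical, and we include their proofs. The shadow lemma and the
ergodicity of $\nu$ go back to Sullivan \cite{Su} and Coornaert \cite{Co}.
Proposition~\ref{fatou} is a Fatou theorem; for $t=0$, sharper versions are due to
Sj\"ogren \cite{Sj} in the disc and to Boyer \cite{Boy} in hyperbolic spaces. The
link between matrix coefficients, Poisson transforms and $\cI_t$ is taken from
\cite{BM,BPi}. What is new, as far as we know, is the use of
Lemmas~\ref{inversion} and~\ref{holder} in place of operator averages. We do not
reprove the ergodic theorem of \cite{BPa}, which is not needed here.

\subsection*{Structure of the paper}
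Section~\ref{prelim} fixes the setting and treats shadows. Section~\ref{poisson}
concerns Poisson transforms. Theorems~\ref{cyclic} and~\ref{main} are proved in
Section~\ref{proofs}. Section~\ref{rankone}, which is not needed for them, proves
Theorem~\ref{lattices} and shows that $\cI_t$ can have a kernel.

\section{Preliminaries on the geometrical setting}\label{prelim}

\subsection{The space and the measure}\label{setting}
Our hypotheses are those of \cite{BPa}. The metric space $(X,d)$ is proper, and the
non-elementary group $\Gamma$ acts on it by isometries, properly discontinuously
and cocompactly. Moreover $X$ is:
\begin{itemize}
\item \emph{roughly geodesic}: any two points are joined by a map $c:[0,b]\to X$
with $\big|d(c(u),c(u'))-|u-u'|\big|\le C_X$, for a fixed constant $C_X$;
\item \emph{$\delta$-hyperbolic}: $(x,y)\ge\min\{(x,z),(z,y)\}-\delta$;
\item \emph{$\epsilon$-good} \cite{NS}: the Gromov product extends continuously to
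$\overline X=X\cup\partial X$, and $e^{-\epsilon(\xi,\eta)}$ is a metric on
$\partial X$.
\end{itemize}
By continuity, the hyperbolic inequality holds on $\overline X$. So do the
elementary relations $0\le(\gamma,y)\le|\gamma|$ and
\begin{equation}\label{change}
(\gamma^{-1}x,\gamma^{-1}y)=(x,y)+|\gamma|-(\gamma,x)-(\gamma,y).
\end{equation}

Let $Q>0$ be the critical exponent of $\Gamma$. The measure $\nu$ is the Hausdorff
measure of dimension $Q/\epsilon$ on $\partial X$, normalized to have mass one. It
is Ahlfors regular (\cite{Co}, \cite[Theorem 2.3]{BHM}): the balls
$B_u(\xi)=\{\eta\in\partial X:(\xi,\eta)\ge u\}$ satisfy
\begin{equation}\label{ahlfors}
\nu(B_u(\xi))\asymp e^{-Qu}\qquad(\xi\in\partial X,\ u\ge0).
\end{equation}
By \eqref{change}, the map $\gamma^{-1}$ is conformal on $\partial X$, with
derivative $e^{\epsilon(2(\gamma,\xi)-|\gamma|)}$ at $\xi$. Hence
\begin{equation}\label{RN}
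J_\gamma(\xi):=\frac{d\gamma_*\nu}{d\nu}(\xi)=e^{Q(2(\gamma,\xi)-|\gamma|)}.
\end{equation}

\subsection{Shadows}
For a constant $r>0$, put
\[
O(\gamma)=\{\xi\in\partial X:(\gamma,\xi)\ge|\gamma|-r\},\qquad
S_n=\{\gamma\in\Gamma:n-r\le|\gamma|\le n+r\}.
\]

\begin{lemma}\label{shadow}
If $r$ is large enough, then:
\begin{enumerate}
\item $\nu(O(\gamma))\asymp e^{-Q|\gamma|}$ for all $\gamma\in\Gamma$;
\item the shadows $O(\gamma)$, $\gamma\in S_n$, have multiplicity bounded
independently of $n$;
\item these shadows cover $\partial X$, for every integer $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{change} with $x=o$, the complement of $\gamma^{-1}O(\gamma)$ is
$\{\eta:(\gamma^{-1},\eta)>r\}$. Any two of its points have Gromov product at least
$r-\delta$, so for large $r$ it has measure at most $1/2$. Thus
$\int_{O(\gamma)}J_\gamma\,d\nu=\nu(\gamma^{-1}O(\gamma))$ lies in $[1/2,1]$, while
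$J_\gamma\asymp e^{Q|\gamma|}$ on $O(\gamma)$.

(2) If the shadows of $\gamma,\gamma'\in S_n$ meet, then
$(\gamma,\gamma')\ge n-2r-\delta$. So $|\gamma^{-1}\gamma'|\le6r+2\delta$, which
leaves finitely many possibilities for $\gamma^{-1}\gamma'$.

(3) Given $\xi$, take $y\in X$ with $(y,\xi)\ge n+C_X$, and let $x$ be the point at
time $n$ on a rough geodesic from $o$ to $y$. Then $\big||x|-n\big|\le C_X$ and
$(x,y)\ge n-2C_X$, whence $(x,\xi)\ge n-2C_X-\delta$. By cocompactness, some
$\gamma o$ lies within a fixed distance $\kappa$ of $x$. If
$r\ge3C_X+2\kappa+\delta$, then $\gamma\in S_n$ and $\xi\in O(\gamma)$.
\end{proof}

We fix such an $r$. We say that \emph{$\gamma\to\xi$ radially} if
$|\gamma|\to\infty$ with $\xi\in O(\gamma)$. Then $\gamma o\to\xi$ in
$\overline X$. By (3), every boundary point is a radial limit.

\begin{lemma}\label{inversion}
Let $E\subset\Gamma$, and let $A\subset\partial X$ have positive measure. Suppose
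that every sequence tending radially to a point of $A$ is eventually in $E$. Then
the radial limits of sequences in $E^{-1}$ form a set of positive measure.
\end{lemma}

\begin{proof}
Put $U_n(E)=\bigcup_{\gamma\in E\cap S_n}O(\gamma)$. By Lemma~\ref{shadow}(1), (2)
and the equality $|\gamma^{-1}|=|\gamma|$,
\[
\nu(U_n(E))\asymp\sum_{\gamma\in E\cap S_n}e^{-Q|\gamma|}\asymp\nu(U_n(E^{-1})).
\]
By Lemma~\ref{shadow}(3), each point of $A$ lies in $U_n(E)$ for all large $n$.
Hence $\nu(U_n(E))$ does not tend to $0$, and neither does $\nu(U_n(E^{-1}))$. So
the set of points lying in infinitely many $U_n(E^{-1})$ has positive measure.
This is the set in the statement.
\end{proof}

\subsection{Duality and the intertwiner}
For conjugate exponents $p,q$, a change of variables gives
\begin{equation}\label{dual}
\langle\pi_t(\gamma)v,w\rangle=\langle v,\pi_{-t}(\gamma^{-1})w\rangle
\qquad(v\in L^p,\ w\in L^q).
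\end{equation}
For $0<t<1/2$, the intertwiner and the Riesz operator of \cite{BPi} are
\begin{equation}\label{defI}
\cI_tf(\xi)=\int_{\partial X}e^{(1-2t)Q(\xi,\eta)}f(\eta)\,d\nu(\eta),\qquad
\cR_tf=\frac{\cI_tf}{\cI_t\one}.
\end{equation}
By \eqref{ahlfors}, $1\le\cI_t\one\le C\sum_{j\ge0}e^{-2tQj}<\infty$. The kernel is
symmetric, so by Tonelli's theorem $\cI_t$ is bounded on $L^1$, and the integral
converges absolutely almost everywhere for $f\in L^1$. By \eqref{change} and
\eqref{RN}, the kernel $k$ of $\cI_t$ satisfies
\[
k(\xi,\eta)=J_\gamma(\xi)^{\frac12-t}J_\gamma(\eta)^{\frac12-t}\,
k(\gamma^{-1}\xi,\gamma^{-1}\eta).
\]
A change of variables now gives
\begin{equation}\label{intertwine}
\cI_t\pi_t(\gamma)=\pi_{-t}(\gamma)\cI_t\quad\text{on }L^1.
\end{equation}
With $\cI_0=\cR_0=\mathrm{Id}$, this also holds for $t=0$.

\section{Poisson transforms: radial limits and H\"older's inequality}\label{poisson}

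For $t\in\mathbb R$ and $\gamma\in\Gamma$, let $m_{t,\gamma}$ be the probability
measure proportional to $J_\gamma^{1/2+t}\nu$. The \emph{normalized Poisson
transform} of $f\in L^1$ is
\[
\cP_tf(\gamma)=\int f\,dm_{t,\gamma}
=\frac{\int e^{(1+2t)Q(\gamma,\eta)}f(\eta)\,d\nu(\eta)}
{\int e^{(1+2t)Q(\gamma,\eta)}\,d\nu(\eta)}.
\]

\subsection{Radial limits}

\begin{prop}\label{fatou}
The following limits hold for almost every $\xi$, as $\gamma\to\xi$ radially.
\begin{enumerate}
\item If $t\ge0$, $1\le q<\infty$ and $w\in L^q$, then
$\cP_t\big(|w-w(\xi)|^q\big)(\gamma)\to0$.
\item If $0\le t<1/2$ and $f\in L^1$, then $\cP_{-t}f(\gamma)\to\cR_tf(\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\xi\in O(\gamma)$, two applications of the hyperbolic inequality give
\begin{equation}\label{min}
\big|(\gamma,\eta)-\min\{|\gamma|,(\xi,\eta)\}\big|\le r+\delta
\qquad(\eta\in\partial X).
\end{equation}

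(1) Put $h=|w-w(\xi)|^q$ and $B_j=B_j(\xi)$. The measure $\nu$ is doubling, so
$\int_{B_j}h\,d\nu=o(\nu(B_j))$ as $j\to\infty$, for almost every $\xi$. This is
the Lebesgue differentiation theorem \cite[Theorem 1.8]{He}, applied to the
functions $|w-z|^q$ with $z\in\mathbb Q+i\mathbb Q$. Let $a=(1+2t)Q$. Summing a
geometric series, \eqref{min} gives
$e^{a(\gamma,\eta)}\asymp\sum_{0\le j\le|\gamma|}e^{aj}\one_{B_j}(\eta)$. Hence
\[
\cP_th(\gamma)\asymp
\frac{\sum_{0\le j\le|\gamma|}e^{aj}\int_{B_j}h\,d\nu}
{\sum_{0\le j\le|\gamma|}e^{aj}\nu(B_j)}.
\]
The denominator tends to infinity by \eqref{ahlfors}, since $a\ge Q$. So the
quotient tends to $0$.

(2) For $t=0$, apply (1) with $q=1$. For $t>0$, take $\xi$ with
$\cI_t|f|(\xi)<\infty$. The functions $e^{(1-2t)Q(\gamma,\cdot)}$ converge
pointwise to $e^{(1-2t)Q(\xi,\cdot)}$, and by \eqref{min} they are bounded by a
constant multiple of this limit. Apply dominated convergence to the numerator and
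the denominator of $\cP_{-t}f(\gamma)$.
\end{proof}

\begin{coro}\label{ergodic}
Every $\Gamma$-invariant measurable set $F\subset\partial X$ is null or conull.
\end{coro}

\begin{proof}
We have $\cP_{1/2}\one_F(\gamma)=\gamma_*\nu(F)=\nu(F)$ for all $\gamma$. By
Proposition~\ref{fatou}(1), $\one_F=\nu(F)$ almost everywhere.
\end{proof}

\subsection{Vanishing matrix coefficients}

\begin{lemma}\label{holder}
Let $1<p,q<\infty$ be conjugate, $v\in L^p$ and $w\in L^q$. If
$\langle\pi_t(\gamma)v,w\rangle=0$, then for every $z\in\mathbb C$,
\[
|z|\,\big|\cP_{-t}v(\gamma^{-1})\big|\le
\big[\cP_{-t}(|v|^p)(\gamma^{-1})\big]^{1/p}\,
\big[\cP_t(|w-z|^q)(\gamma)\big]^{1/q}.
\]
\end{lemma}

\begin{proof}
By \eqref{dual},
$\langle\pi_t(\gamma)f,\one\rangle=\langle f,\pi_{-t}(\gamma^{-1})\one\rangle$ for
$f\in L^1$. Dividing by the same identity for $f=\one$, we get
\begin{equation}\label{flip}
\int f\circ\gamma^{-1}\,dm_{t,\gamma}=\cP_{-t}f(\gamma^{-1}).
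\end{equation}
The hypothesis says that $\int(v\circ\gamma^{-1})\,w\,dm_{t,\gamma}=0$. Therefore
\[
z\,\cP_{-t}v(\gamma^{-1})=\int(v\circ\gamma^{-1})\,(z-w)\,dm_{t,\gamma}.
\]
Apply H\"older's inequality, and then \eqref{flip} with $f=|v|^p$.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Let $q$ be conjugate to $p$, and let $W\subset L^q$ be the annihilator of
$\pi_t(\Gamma)v$. By the Hahn--Banach theorem, it suffices to show that $W=0$.

\smallskip
\noindent\textbf{Step 1:} A set $B$ of positive measure.
The function $\cR_tv$ is non-zero, and $\cR_t(|v|^p)$ is finite almost everywhere.
So for some $c>0$ the set $A=\{|\cR_tv|>c\,[\cR_t(|v|^p)]^{1/p}\}$ has positive
measure. Put
\[
E=\big\{\gamma\in\Gamma:|\cP_{-t}v(\gamma)|>c\,[\cP_{-t}(|v|^p)(\gamma)]^{1/p}\big\}.
\]
Apply Proposition~\ref{fatou}(2) to $v$ and $|v|^p$. After a null set is removed
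from $A$, every sequence tending radially to a point of $A$ is eventually in $E$.
By Lemma~\ref{inversion}, the set $B$ of radial limits of sequences in $E^{-1}$ has
positive measure.

\smallskip
\noindent\textbf{Step 2:} Every $w\in W$ vanishes almost everywhere on $B$.
For $\gamma\in E^{-1}$, Lemma~\ref{holder} with $z=w(\xi)$ gives
\[
c\,|w(\xi)|\le\big[\cP_t\big(|w-w(\xi)|^q\big)(\gamma)\big]^{1/q}.
\]
For $\xi\in B$, let $\gamma\to\xi$ radially within $E^{-1}$. By
Proposition~\ref{fatou}(1), the right-hand side tends to $0$ for almost every such
$\xi$.

\smallskip
\noindent\textbf{Step 3:} Conclusion.
By \eqref{dual}, $W$ is invariant under $\pi_{-t}$. Applying Step~2 to
$\pi_{-t}(\gamma^{-1})w$, we see that each $w\in W$ vanishes almost everywhere on
$\gamma B$, for every $\gamma$. The set $\Gamma B$ is conull by
Corollary~\ref{ergodic}, so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
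Suppose first that $t\ge0$. The kernel of $\cI_t$ in $L^p$ is closed, since $\cI_t$
is bounded on $L^1$. It is invariant by \eqref{intertwine}, and it does not contain
$\one$. If it is non-zero, then $\pi_t$ is reducible. If it is zero, then every
non-zero vector is cyclic by Theorem~\ref{cyclic}, so $\pi_t$ is irreducible.

Now let $t<0$, and let $1/q=1/2+|t|$. By \eqref{dual} and reflexivity, taking
annihilators is a bijection between the closed invariant subspaces of
$(\pi_t,L^p)$ and those of $(\pi_{|t|},L^q)$. The first case applies to the latter.
\end{proof}

\begin{remark}
For $0\le t<1/2$, Theorem~\ref{cyclic} shows that $\ker\cI_t$ contains every proper
closed invariant subspace of $L^p$. In particular $L^p/\ker\cI_t$ is always
irreducible, as was also shown in \cite{BPa} for $1/p=1/2+t$.
\end{remark}

\section{Application to rank one semisimple Lie groups}\label{rankone}

Let $G$ be as in Theorem~\ref{lattices}, with maximal compact subgroup $K$. Scale
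$X=G/K$ so that its maximal sectional curvature is $-1$, and put $o=eK$. Then $X$
is $1$-good \cite{Bou}. The $K$-invariant probability measure $\nu$ on $\partial X$
satisfies \eqref{ahlfors}, and \eqref{RN} holds for all elements of $G$, with $Q$
the volume growth exponent of $X$.

\begin{proof}[Proof of Theorem~\ref{lattices}]
Apart from \eqref{ahlfors}, cocompactness was used only in Lemma~\ref{shadow}(3).
We replace it by the following claim: \emph{if $r\ge4$, then for almost every $\xi$
the set of $n$ with $\xi\in U_n(\Gamma)$ has positive lower density.}

The geodesic flow of $\Gamma\backslash X$ is ergodic for the finite Liouville
measure \cite{Mo}. By Birkhoff's theorem, almost every geodesic spends a positive
proportion of its forward time within distance $1$ of $\Gamma o$. Rays with the
same endpoint become arbitrarily close after a time shift. So for almost every
$\xi$, the ray $c$ from $o$ to $\xi$ spends a positive lower proportion of its time
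within distance $2$ of $\Gamma o$. If $d(c(u),\gamma o)\le2$, then
$\gamma\in S_{\lfloor u\rfloor}$ and $\xi\in O(\gamma)$. This proves the claim.

Thus almost every point is a radial limit, which suffices for
Corollary~\ref{ergodic}. In Lemma~\ref{inversion}, the claim and Fatou's lemma give
$\liminf_N\frac1N\sum_{n<N}\nu(U_n(E))>0$, so again $\nu(U_n(E))$ does not tend to
$0$. The rest of the proof is unchanged. The last assertion of the theorem follows
because $\ker\cI_{|t|}$ is invariant under all of $G$.
\end{proof}

\begin{example}
Let $G=\mathrm{Sp}(\ell,1)$ with $\ell\ge2$. Then $\partial X$ is the unit sphere of
$\mathbb H^\ell$ with its round measure, $Q=4\ell+2$, and
$e^{-2(\xi,\eta)}=\frac12|1-\xi^*\eta|$, where $\xi^*\eta=\sum_i\bar\xi_i\eta_i$.
For $t=(2\ell-1)/(4\ell+2)$, the integral kernel of $\cI_t$ is
$4|1-\xi^*\eta|^{-2}$. The function $y\mapsto|1-y|^{-2}$ is harmonic on the open
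unit ball of $\mathbb H=\mathbb R^4$. So when $|\xi^*\eta|<1$, which holds for
almost every $\eta$, the mean of $|1-\xi^*\eta u|^{-2}$ over unit quaternions $u$
is $1$. Hence $\cI_tv=4\int v\,d\nu$ for every bounded $v$ invariant under all the
maps $\eta\mapsto\eta u$. In particular $\cI_t$ annihilates
$|\eta_1|^2-|\eta_2|^2$.

The $L^p$-boundary representations of $G$ and of its lattices are therefore
reducible for $p=(2\ell+1)/(2\ell)$ and $p=2\ell+1$. This agrees with
\cite[Theorem B(iii)]{Be}. It also shows that \cite[Theorem 2]{BPa}, which asserts
irreducibility for all rank one lattices and all $p$, needs the injectivity
condition.
\end{example}

\end{document}
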